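\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\TV}{{\sf TV}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{The Price of Huber's $\epsilon$-Contamination in an Arbitrary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can contamination slow down estimation? Chen, Gao and Ren showed that the total variation risk under Huber's model is at most an entropy rate plus a multiple of $\epsilon$, and asked for a general rule. We give a sharp rule that needs no entropy condition. If a model can be estimated at rate $r(n)$ from $n$ clean observations, then it can be estimated at rate
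\[
\epsilon+\min_{1\le n\le N}\Big\{r(n)+\sqrt{\floor{\epsilon n}/N}\Big\}
\]
from $N$ contaminated ones. For every regular $r$, a single model makes this rate exact for all $N$ and $\epsilon$. The familiar rule $r(N)\vee\epsilon$ therefore fails in general. It fails even for convex models, whose worst-case rate is $r(N)+\epsilon+\epsilon^{1/4}r(N)^{1/2}$. The upper bounds come from one estimator built on data-dependent covers. This estimator also recovers the entropy rate, does not use $\epsilon$, and has the optimal leading term $\epsilon/(1-\epsilon)$.
\end{abstract}

\section{Introduction}

Huber's $\epsilon$-contamination model \cite{huber64,huber65} describes $N$ independent observations drawn from
\begin{equation}\label{eq:huber}
(1-\epsilon)P_\theta+\epsilon Q,
\end{equation}
where $\theta\in\Theta$ is to be estimated and $Q$ is arbitrary. We measure the difficulty of this problem by the minimax risk in probability,
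\begin{equation}\label{eq:risk}
\cR_N(\epsilon)=\inf\Big\{\rho\ge0:\ \text{some }\hat\theta\text{ satisfies }\sup_{\theta,Q}\PP_{(\epsilon,\theta,Q)}\{\TV(P_{\hat\theta},P_\theta)>\rho\}\le\tfrac14\Big\}.
\end{equation}
Chen, Gao and Ren \cite{cgr16} asked whether a general rule governs the minimax rate under \eqref{eq:huber}. Their main theorem gives
\begin{equation}\label{eq:old}
\cR_N(\epsilon)\lesssim\epsilon+\inf_{\alpha>0}\Big\{\alpha+\sqrt{\log\mathcal M(\alpha)/N}\Big\},
\end{equation}
where $\mathcal M(\alpha)$ is the $\alpha$-covering number of the model in total variation. When this entropy also determines the clean risk $\cR_N(0)$, the bound meets the modulus of continuity lower bound of \cite{cgr18}, and one obtains the rule $\cR_N(\epsilon)\asymp\cR_N(0)\vee\epsilon$. However, a model can be easy to estimate and still have huge or infinite entropy. For such models \eqref{eq:old} says nothing, and it is natural to ask whether the rule survives.

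We show that it does not, and we find its replacement. For every model, every $\epsilon\le1/2$ and every $1\le n\le N/144$,
\begin{equation}\label{eq:new}
\cR_N(\epsilon)\le\frac{\epsilon}{1-\epsilon}+80\Big(\cR_n(0)+\sqrt{\floor{10\epsilon n}/N}\Big).
\end{equation}
Both \eqref{eq:old} and \eqref{eq:new} follow from Theorem \ref{thm:main}, in which the entropy is replaced by the log-size of a cover that may use $n$ clean observations, plus a charge of $\epsilon n$. The new term is necessary. Given any regular rate $r(n)$, we construct a model with clean risk of order $r(n)$ on which the optimized bound \eqref{eq:new} is attained, up to constants, for all $N$ and $\epsilon$ (Theorem \ref{thm:rule}). For instance, a model with clean risk $N^{-1/2}$ can have risk $N^{-3/8}$ when $\epsilon=N^{-1/2}$. We also find the sharp rule for convex models (Theorem \ref{thm:convex}).

The closest earlier result is due to Ben-David, Bie, Kamath and Lechner \cite{bbkl}. They proved that a model which is uniformly learnable from clean data remains so under \eqref{eq:huber}, up to an error of $2\epsilon$. Their method runs the clean estimator on all subsets of a subsample and selects among the outputs as in Yatracos \cite{yatracos}; see \cite{hklm} for related reductions. If $n$ clean observations give accuracy $\alpha$, there are exponentially many candidates in $n$, and the selection calls for order $n/\alpha^2$ observations. We show that the optimal number is of order $n(1+\epsilon/\alpha^2)$ when $\alpha\ge\epsilon$. We keep their two-stage scheme, but draw the subsets at random, as in \cite{ransac}, and use a one-sided selection rule. Other work since \cite{cgr16} gives sharp rates for particular models, such as constrained Gaussian means \cite{pn24,pn26} and Gaussian mixtures \cite{jg26}, or refines selection from a given finite list \cite{bkm19,kst26}. Extra terms beyond the modulus of continuity are known in robust testing \cite{chlln}. We are not aware of an earlier sharp comparison of clean and contaminated risks for estimation in total variation.

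Section \ref{sec:test} introduces the one-sided test. Section \ref{sec:upper} constructs the estimator, and Section \ref{sec:lower} gives the matching lower bounds. Applications follow in Section \ref{sec:app}, and other loss functions are discussed in Section \ref{sec:disc}. Section \ref{sec:proof} contains the proofs.

We end with notation and conventions. Throughout, $0\le\epsilon\le1/2$. The $P_\theta$ have densities $p_\theta$ with respect to a common $\sigma$-finite measure, and the model is separable in total variation, as every totally bounded model is. Estimators may be randomized and take values in $\Theta$. We abbreviate $\TV(P_\theta,P_{\theta'})$ to $\TV(\theta,\theta')$ and $\int f\,dP$ to $Pf$. Write $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$ and $[d]=\{1,\dots,d\}$. The constants $C,c$ and those implied by $\lesssim$ and $\asymp$ are universal unless stated otherwise. The risk \eqref{eq:risk} is nonincreasing in $N$ and nondecreasing in $\epsilon$.

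\section{Robust Testing}\label{sec:test}

Consider testing $\{(1-\epsilon)P_0+\epsilon Q:Q\}$ against $\{(1-\epsilon)P_1+\epsilon Q:Q\}$ from $m$ observations with empirical measure $P_m$. The two hypotheses overlap when $\TV(P_0,P_1)\le\epsilon/(1-\epsilon)$. The Scheff\'e test \cite{dl01} is shown in \cite{cgr16} to succeed when $\TV(P_0,P_1)>2\epsilon$. The gap can be closed by noting that contamination only adds mass to $(1-\epsilon)P_\theta$, so that only deficits of mass count as evidence against $\theta$. Define
\[
f_{\theta\theta'}=\II\{p_\theta>p_{\theta'}\}+\tfrac12\II\{p_\theta=p_{\theta'}\}.
\]
Then
\begin{equation}\label{eq:identity}
f_{\theta\theta'}+f_{\theta'\theta}=1,\qquad P_\theta f_{\theta\theta'}+P_{\theta'}f_{\theta'\theta}=1+\TV(\theta,\theta').
\end{equation}

\begin{lemma}\label{lem:pair}
Suppose that $P_mf_{\theta\theta'}\ge(1-\epsilon)P_\theta f_{\theta\theta'}-s$ and $P_mf_{\theta'\theta}\ge(1-\epsilon)P_{\theta'}f_{\theta'\theta}-s$. Then $(1-\epsilon)\TV(\theta,\theta')\le\epsilon+2s$.
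\end{lemma}

For $s>0$, this suggests the following test, which does not involve $\epsilon$:
\[
\phi=\II\Big\{\frac{P_mf_{01}+s}{P_0f_{01}}<\frac{P_mf_{10}+s}{P_1f_{10}}\Big\}.
\]

\begin{thm}\label{thm:test}
If $\TV(P_0,P_1)>(\epsilon+2s)/(1-\epsilon)$, then each error probability of $\phi$ is at most $\exp(-2ms^2)$, uniformly over $Q$.
\end{thm}

The optimal test for known $\epsilon$ is Huber's \cite{huber65}; see \cite{vpj26} for its sample complexity. What we need below is the form of Lemma \ref{lem:pair}, in which each hypothesis is checked through a single bounded function.

\section{Construction of Upper Bounds}\label{sec:upper}

Fix $N$, a confidence parameter $t\ge1$, and a localization parameter $\lambda\in[0,1/8]$. The \emph{size} of a finite set $\cL\subset\Theta$ is
\[
|\cL|_\lambda=\sup_{\theta\in\Theta}\sum_{\theta'\in\cL}\exp\big(-N\lambda^2\,\TV^2(\theta,\theta')\big).
\]
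For $\lambda=0$ this is the cardinality. For $\lambda>0$ it discounts distant points, in the spirit of the local entropy of Le Cam and Birg\'e \cite{lecam73,birge06}. It is subadditive under unions. The case $\lambda=0$ suffices everywhere except in Section \ref{sec:local}.

\begin{definition}
Let $n\ge0$ be an integer and $\alpha,k\ge0$. An \emph{$(n,\alpha,k)$-cover} is a measurable, possibly randomized rule that maps $n$ observations to a nonempty finite subset $\cL$ of some fixed countable subset of $\Theta$. We require that $|\cL|_\lambda\le e^k$ always, and that
\[
P_\theta^{\otimes n}\Big\{\min_{\theta'\in\cL}\TV(\theta,\theta')\le\alpha\Big\}\ge\frac34\qquad\text{for all }\theta\in\Theta.
\]
\end{definition}

Only clean data enter this definition. An ordinary $\alpha$-net gives a $(0,\alpha,\log\mathcal M(\alpha))$-cover. At the other extreme, rounding a clean estimator to a countable dense set gives an $(n,\alpha,0)$-cover for every $\alpha>\cR_n(0)$.

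The estimator is built in three steps. The first $\floor{N/2}$ observations produce candidates. The remaining $m=\lceil N/2\rceil$ observations, with empirical measure $P_m$, select one of them.

\medskip\noindent\emph{Step 1: levels.} Put $u_\ell=4^\ell t$ and $\rho_\ell=\sqrt{u_\ell/N}$ for $\ell=0,\dots,\bar\ell$, where $\bar\ell$ is the first index with $\rho_{\bar\ell}\ge1$. Let $n_\ell$ be the smallest $n\le N/(48t)$ for which an $(n,\rho_\ell,u_\ell)$-cover exists, and fix such a cover. Set $n_\ell=\infty$ if there is none. Note that $n_{\bar\ell}=0$. For $\eta\in[0,1/2]$, define
\[
\ell(\eta)=\min\{\ell:\ n_\ell<\infty,\ \eta n_\ell\le u_\ell\}.
\]
This is nondecreasing in $\eta$.

\medskip\noindent\emph{Step 2: candidates.} If $n_\ell<\infty$, take $\lceil5t\rceil$ disjoint blocks of $4n_\ell$ observations from the first half of the sample. In each block, draw $\lceil e^{3u_\ell+1}\rceil$ independent uniformly random subsets of size $n_\ell$. Apply the cover of level $\ell$ to each subset, with independent internal randomization, and let $\cL_\ell$ be the union of the outputs. If $n_\ell=\infty$, put $\cL_\ell=\emptyset$.

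\medskip\noindent\emph{Step 3: selection.} Call a candidate $\vartheta$ \emph{$\eta$-acceptable} if $\vartheta\in\cL_j$ for some $j\le\ell(\eta)$ and
\begin{equation}\label{eq:accept}
P_mf_{\vartheta\theta'}\ge(1-\eta)P_\vartheta f_{\vartheta\theta'}-5\rho_{\ell\vee\ell(\eta)}-\lambda\TV(\vartheta,\theta')\qquad\text{for all }\ell\text{ and all }\theta'\in\cL_\ell.
\end{equation}
Acceptability is preserved when $\eta$ increases. The sets $I(\vartheta)=\{\eta\in[0,1/2]:\vartheta\text{ is $\eta$-acceptable}\}$ are therefore totally ordered by inclusion. Let $\hat\theta$ be one of the finitely many candidates for which $I(\vartheta)$ is largest.

\medskip
The estimator depends on the model and on $N,t,\lambda$, but not on $\epsilon$. Its use of nested levels is in the spirit of Lepski's method \cite{lepski}.

\begin{thm}\label{thm:main}
Let $\epsilon\in[0,1/2]$, and suppose that an $(n,\alpha,k)$-cover exists with $n\le N/(48t)$. Put $\rho=\alpha\vee\sqrt{(k\vee\epsilon n\vee t)/N}$. Then
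\[
\sup_{\theta,Q}\PP_{(\epsilon,\theta,Q)}\Big\{\TV(\hat\theta,\theta)>\frac{\epsilon+22\rho}{1-\epsilon-2\lambda}\Big\}\le2e^{-t}.
\]
\end{thm}

The same $\hat\theta$ satisfies this bound for every $\epsilon$ and every cover. Ordinary nets give \eqref{eq:old} at any prescribed confidence level. Clean estimators give the following.

\begin{corollary}\label{cor:transfer}
Inequality \eqref{eq:new} holds for every model and all $1\le n\le N/144$. In particular, $\cR_{144n}(\epsilon)\lesssim\cR_n(0)+\sqrt\epsilon$.
\end{corollary}

Without knowledge of $\epsilon$, the estimator $\hat\theta$ attains \eqref{eq:new} for all $n$ at once, up to an added term of order $N^{-1/2}$.

\begin{remark}
For $\lambda=0$ the leading term in Theorem \ref{thm:main} is $\epsilon/(1-\epsilon)$, compared with $8\epsilon$ in \cite[Theorem 3.1]{cgr16} and $2\epsilon$ in \cite{bbkl}. It is optimal for estimators with values in $\Theta$. Indeed, two distributions at distance $\epsilon/(1-\epsilon)$ have a common contaminated version, so the model consisting of these two has $\cR_N(\epsilon)=\epsilon/(1-\epsilon)$ for all $N$.
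\end{remark}

\begin{remark}
Some increase in the sample size is unavoidable. Let $q\ge10n^2$ be prime, and observe $(U,g(U))$, where $U$ is uniform on $\mathbb F_q$ and $g$ is an unknown polynomial of degree less than $n$. Interpolation gives $\cR_n(0)=0$. If $\epsilon\ge2/n$, then with probability at least $1-e^{-2}$ the contamination replaces some observation by a blank symbol. Under the uniform prior, this leaves at least $q$ equally likely polynomials at mutual distance at least $0.9$. Hence $\cR_n(\epsilon)\ge0.45$.
\end{remark}

\section{Matching Lower Bounds}\label{sec:lower}

Call $r:\{1,2,\dots\}\to(0,1]$ a \emph{regular rate} if it is nonincreasing and, for some $K\ge1$, satisfies $1/n\le r(n)\le Kr(2n)$ for all $n$. Define
\[
\Psi_r(N,\epsilon)=\epsilon+\min_{1\le n\le N}\Big\{r(n)+\sqrt{\floor{\epsilon n}/N}\Big\}.
\]
In particular, $\Psi_r(N,0)=r(N)$. The next theorem identifies $\Psi_r$ as the worst contaminated rate that is compatible with the clean rate $r$.

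\begin{thm}\label{thm:rule}
Let $r$ be a regular rate. The implied constants below may depend on $K$, and those in the conclusion of \textup{(i)} also depend on the constant in its hypothesis.
\begin{enumerate}
\item[(i)] Every model with $\cR_n(0)\lesssim r(n)$ for all $n$ satisfies $\cR_N(\epsilon)\lesssim\Psi_r(N,\epsilon)$ for all $N$ and $\epsilon$.
\item[(ii)] There is a model on a countable sample space with $\cR_N(\epsilon)\asymp\Psi_r(N,\epsilon)$ for all $N\ge1$ and $\epsilon\in[0,1/2]$. In particular, its clean risk is of order $r(n)$.
\item[(iii)] Suppose that $\sqrt n\,r(n)$ is nondecreasing. For every $N$ and $\epsilon$, there is a convex model on a finite sample space with $\cR_n(0)\le5r(n)$ for all $n$ and $\cR_N(\epsilon)\gtrsim\Psi_r(N,\epsilon)$.
\end{enumerate}
\end{thm}

The new term remains even when the clean problem can be solved exactly.

\begin{thm}\label{thm:exact}
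If $\epsilon n\ge5$ and $N\ge n$, there is a finite model with $\cR_n(0)=0$ and $\cR_N(\epsilon)\ge c\,(\epsilon+\sqrt{\epsilon n/N})$.
\end{thm}

The models behind these theorems mix two kinds of measurement. Most observations are noisy, and a fraction $\epsilon$ are precise. From $n$ clean observations, the precise ones determine about $\epsilon n$ unknown signs. Contamination can add an equal number of contradictory measurements, after which the signs must be estimated from the noisy data, at cost $\sqrt{\epsilon n/N}$. Rare identifying observations were used in \cite{bbkl} to defeat estimators when mass is \emph{removed}. Here they are neutralized by adding mass, as in the two-point argument of \cite{cgr18}. All our lower bounds in this section also hold for estimators that may output any distribution.

\section{Applications}\label{sec:app}

\subsection{Polynomial Rates and Sample Complexity}

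Let $r(n)=n^{-a}$ with $0<a\le1/2$. Since $r(n)\ge N^{-1/2}$ for $n\le N$, the integer part in $\Psi_r$ affects only constants. Choosing $n\asymp N\wedge(N/\epsilon)^{1/(2a+1)}$ gives the following.

\begin{corollary}\label{cor:poly}
The worst contaminated rate among models with clean rate $n^{-a}$ is
\[
N^{-a}\vee(\epsilon/N)^{\frac a{2a+1}}\vee\epsilon.
\]
\end{corollary}

The middle term dominates when $N^{-2a}\ll\epsilon\ll N^{-a/(a+1)}$. For H\"older densities, $N^{1-a}$ outliers can be tolerated without changing the rate \cite{cgr16}. The number that can be tolerated in every model with this clean rate is only $N^{1-2a}$.

Corollary \ref{cor:transfer} and Theorem \ref{thm:exact} also settle the sample size needed to make an estimator robust.

\begin{corollary}\label{cor:sample}
If $\cR_n(0)\le\alpha$, $\epsilon\le\alpha$ and $N\ge144\,n(1+\epsilon/\alpha^2)$, then $\cR_N(\epsilon)\le C\alpha$. Conversely, for any $A\ge1$, if $\epsilon n\ge5$ and $n\le N\le c^2n\epsilon/(A\alpha)^2$, then some model has $\cR_n(0)=0$ and $\cR_N(\epsilon)\ge A\alpha$.
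\end{corollary}

Thus accuracy of order $\epsilon$ costs a factor $1/\epsilon$ in the sample size, where the reduction of \cite{bbkl} pays $1/\epsilon^2$.

\subsection{Convex Models}\label{sec:convex}

When $\{P_\theta\}$ is convex, the clean and contaminated risks can be compared at the same sample size. The reason is that the clean risk cannot fall faster than the parametric rate.

\begin{lemma}\label{lem:convex}
If the model is convex and totally bounded, then $\cR_n(0)\le C\sqrt{N/n}\,\cR_N(0)$ for all $1\le n\le N$.
\end{lemma}

\begin{thm}\label{thm:convex}
Every convex, totally bounded model satisfies, for all $N$ and $\epsilon$,
\[
\cR_N(\epsilon)\lesssim\cR_N(0)+\epsilon+\epsilon^{1/4}\cR_N(0)^{1/2}.
\]
Conversely, for all $N$, $\epsilon$ and $x\in[N^{-1/2},1]$, there is a convex model on a finite sample space with $\cR_N(0)\lesssim x$ and $\cR_N(\epsilon)\gtrsim x+\epsilon+\epsilon^{1/4}x^{1/2}$.
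\end{thm}

In particular, a clean risk of order $\epsilon$ can become $\epsilon^{3/4}$ in a convex model, but no more.

\subsection{Models with Bounded Local Entropy}\label{sec:local}

Taking $\lambda>0$ removes the logarithmic loss that global entropy causes in parametric problems.

\begin{corollary}\label{cor:local}
Suppose that $\Theta$ has a finite $\alpha$-net with at most $(ej)^D$ points in each ball of radius $j\alpha$, for every integer $j\ge1$, where $1\le D\le N\alpha^2$. For $\lambda\in(0,1/8]$, with probability at least $1-2e^{-t}$,
\[
\TV(\hat\theta,\theta)\le\frac{\epsilon}{1-\epsilon-2\lambda}+C\Big(\alpha\sqrt{\log(1/\lambda)}+\sqrt{t/N}\Big).
\]
\end{corollary}

The counting bounds in \cite[Section 6.2]{cgr16} verify the hypothesis for their sparse regression model with $D\asymp s\log(ep/s)$, and for their trace regression model with $D\asymp r(p_1+p_2)$, in the notation of that paper. Their total variation rates are thus recovered, with a contamination term arbitrarily close to $\epsilon/(1-\epsilon)$.

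\section{Discussion with Examples under Other Losses}\label{sec:disc}

Chen, Gao and Ren also asked what happens for losses that are not equivalent to total variation. Write $\cR^L_N(\epsilon)$ for \eqref{eq:risk} with $\TV$ replaced by a loss $L$. For the Hellinger distance, $H^2(P_0,P_1)=\int(\sqrt{p_0}-\sqrt{p_1})^2$, contamination can already move a distribution by order $\sqrt\epsilon$. This absorbs the new term, and a two-term bound holds in every model.

\begin{thm}\label{thm:hellinger}
For every model and $1\le n\le N/144$, we have $\cR_N^H(\epsilon)\lesssim\cR_n^H(0)+\sqrt\epsilon$.
\end{thm}

For an arbitrary loss, the clean risk and the modulus of continuity
\[
\omega(\epsilon)=\sup\{L(\theta,\theta'):\TV(\theta,\theta')\le\epsilon/(1-\epsilon)\}
\]
give no control at all, however large the sample.

\begin{thm}\label{thm:none}
For each $\epsilon\in(0,1/4]$, there are a countable model and a pseudometric $L$ with values in $\{0,1\}$ such that $\omega(\epsilon)=0$ and $\cR^L_n(0)=0$ for all $n\ge2/\epsilon$, whereas $\cR^L_N(\epsilon)=1$ for every $N$.
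\end{thm}

Our rule is sharp in the worst case over models with a given clean rate. It is not a formula for each individual model. No such formula can depend only on the clean rate and the modulus: H\"older classes and the models of Theorem \ref{thm:rule}(ii) agree in both and have different contaminated rates. Our estimators are not computationally efficient. They also rely on the independence in \eqref{eq:huber}, and necessarily so. No analogue of \eqref{eq:new} holds if mass may be removed \cite{bbkl}, or if the outliers may depend on the clean sample \cite{lbk}.

\section{Proofs}\label{sec:proof}

We will use the standard majority device \cite{ny83}. Suppose that $B$ independent estimates each lie within $\alpha$ of $\theta$, in some pseudometric, with probability at least $p>1/2$. Choose an estimate that is within $2\alpha$ of more than half of them, if there is one. By Hoeffding's inequality, the choice exists and
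\begin{equation}\label{eq:majority}
\text{is within $3\alpha$ of $\theta$, with probability at least }1-\exp\big(-2B(p-\tfrac12)^2\big).
\end{equation}

\subsection{Proofs in Section \ref{sec:test} and Section \ref{sec:upper}}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
Adding the two inequalities and using \eqref{eq:identity} gives $1\ge(1-\epsilon)(1+\TV(\theta,\theta'))-2s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Under the null hypothesis, $\EE P_mf_{01}\ge(1-\epsilon)P_0f_{01}$. By Hoeffding's inequality, the first ratio in $\phi$ is at least $1-\epsilon$ with probability at least $1-e^{-2ms^2}$. On this event, Lemma \ref{lem:pair} forces the second ratio to be less than $1-\epsilon$, so $\phi=0$. The argument under the alternative is symmetric.
\end{proof}

The next lemma explains why contamination costs $\epsilon n$ units of entropy.

\begin{lemma}\label{lem:list}
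Let $t\ge1$, $0\le n\le N/(48t)$ and $u\ge t\vee\epsilon n$. Suppose that a rule maps $n$ observations to a list which, under $P_\theta^{\otimes n}$, meets a set $G\subset\Theta$ with probability at least $3/4$. Apply the rule as in Step 2, with $B=\lceil5t\rceil$ blocks of size $4n$ and $J=\lceil e^{3u+1}\rceil$ subsets in each block. Then $BJ\le e^{7u}$, and under \eqref{eq:huber} the union of the outputs meets $G$ with probability at least $1-e^{-t}$.
\end{lemma}

\begin{proof}
The blocks fit into the first half of the sample, because $4nB\le24nt\le N/2$. Also $B\le6u\le e^{2u}$ and $J\le e^{3u+2}\le e^{5u}$.

Represent each observation as a draw from $P_\theta$ that is replaced by a draw from $Q$ when an independent Bernoulli$(\epsilon)$ label equals one. Fix a block, and let $S$ be its number of replaced observations. Every median of a binomial distribution is at most the ceiling of its mean \cite{kb80}. Hence, with probability at least $1/2$, we have $S\le\lceil4n\epsilon\rceil\le2n$. Given such labels and $n\ge1$, a random subset of size $n$ contains no replaced observation with probability
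\[
\prod_{i=0}^{n-1}\Big(1-\frac S{4n-i}\Big)\ge\Big(1-\frac S{3n}\Big)^n\ge e^{-2S/3}\ge e^{-3u-1}.
\]
Here we used $1-x\ge e^{-2x}$ on $[0,2/3]$. For $n=0$ the probability is one. So at least one of the $J$ subsets is clean with conditional probability at least $1-e^{-1}$.

The identity of the first clean subset depends only on the labels and the sampled index sets. Conditionally on these, its observations have law $P_\theta^{\otimes n}$. The block therefore produces a point of $G$ with probability at least $\frac12(1-e^{-1})\frac34>\frac15$. The blocks are independent, and $(4/5)^B\le e^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\rho\le1$. Let $\ell$ be the first index with $\rho_\ell\ge\rho$. Since $\rho\ge\rho_0$, we have $\rho_\ell\le2\rho$. The given cover is an $(n,\rho_\ell,u_\ell)$-cover, so $n_\ell\le n$ and $\epsilon n_\ell\le u_\ell$. Thus $\ell(\epsilon)\le\ell$, and
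\[
\rho_*:=\rho_{\ell(\epsilon)}\le2\rho.
\]

By Lemma \ref{lem:list}, with probability at least $1-e^{-t}$ there is a $\theta^*\in\cL_{\ell(\epsilon)}$ with $\TV(\theta^*,\theta)\le\rho_*$. By the same lemma and subadditivity, $|\cL_\ell|_\lambda\le e^{8u_\ell}$ for every $\ell$. Condition on Step 2 and fix such a $\theta^*$.

Write $P=(1-\epsilon)P_\theta+\epsilon Q$. Since $m\ge N/2$, Hoeffding's inequality gives, for each $\theta'\in\cL_\ell$,
\[
\PP\big\{P_mf_{\theta^*\theta'}<Pf_{\theta^*\theta'}-4\rho_\ell-\lambda\TV(\theta^*,\theta')\big\}\le\exp\big(-16u_\ell-N\lambda^2\TV^2(\theta^*,\theta')\big).
\]
The sum of these bounds over all $\ell$ and $\theta'$ is at most $\sum_\ell e^{-8u_\ell}\le e^{-t}$. Assume that none of these events occurs. For every $f$ with values in $[0,1]$,
\[
Pf\ge(1-\epsilon)P_\theta f\ge(1-\epsilon)P_{\theta^*}f-\rho_*.
\]
Hence $\theta^*$ satisfies \eqref{eq:accept} with $\eta=\epsilon$, and $\epsilon\in I(\theta^*)\subset I(\hat\theta)$.

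Both $\theta^*$ and $\hat\theta$ are now $\epsilon$-acceptable, and both lie in lists of level at most $\ell(\epsilon)$. Apply \eqref{eq:accept} to each of them against the other. With $\tau=\TV(\hat\theta,\theta^*)$, the hypotheses of Lemma \ref{lem:pair} hold for $s=5\rho_*+\lambda\tau$. This gives $(1-\epsilon-2\lambda)\tau\le\epsilon+10\rho_*$. Therefore
\[
\TV(\hat\theta,\theta)\le\tau+\rho_*\le\frac{\epsilon+11\rho_*}{1-\epsilon-2\lambda}\le\frac{\epsilon+22\rho}{1-\epsilon-2\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
Let $\alpha>\cR_n(0)$. Suppose first that $\epsilon n<1/10$. On a block of $n$ contaminated observations, the clean estimator is accurate to within $\alpha$ with probability at least $\frac34(1-\epsilon n)\ge0.675$. Applying \eqref{eq:majority} with $25$ blocks gives $\cR_N(\epsilon)\le3\alpha$.

If $\epsilon n\ge1/10$, then $\epsilon n\vee3\le3\floor{10\epsilon n}$. Apply Theorem \ref{thm:main} with $\lambda=0$, $t=3$ and an $(n,\alpha,0)$-cover. Since $2e^{-3}<1/4$ and $44\sqrt3<80$, letting $\alpha\downarrow\cR_n(0)$ gives \eqref{eq:new}.
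\end{proof}

\subsection{Proofs in Section \ref{sec:lower}}

Fix an integer $d\ge1$, $\mu\in(0,1/2]$ and $\delta\in[0,1]$. An observation consists of a type, an index and a sign $Y\in\{-1,1\}$.
\begin{itemize}
\item With probability $1-\mu$ the type is \emph{noisy}. The index $j$ is uniform on $[d]$, and $\EE(Y\mid j)=\delta\theta_j$.
\item With probability $\mu$ the type is \emph{precise}. The index $a$ is uniform on a finite set $\mathcal A$, and $\EE(Y\mid a)=\chi_a(\theta)$.
\end{itemize}
In the \emph{parity model}, $\Theta=\{-1,1\}^d$, the set $\mathcal A$ consists of all subsets of $[d]$, and $\chi_a(\theta)=\prod_{j\in a}\theta_j$. In the \emph{linear model}, $\Theta=[-1,1]^d$, $\mathcal A=[d]$ and $\chi_a(\theta)=\theta_a$. The linear model is convex. In both models,
\begin{equation}\label{eq:tv}
\TV(\theta,\theta')=\frac{(1-\mu)\delta}{2d}\|\theta-\theta'\|_1+\frac\mu{2|\mathcal A|}\sum_{a\in\mathcal A}|\chi_a(\theta)-\chi_a(\theta')|\le\delta+\mu.
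\end{equation}

\begin{lemma}\label{lem:clean}
In both models, $\cR_n(0)\le\delta+\mu$. In the parity model, $\cR_n(0)=0$ for $n\ge5d/\mu$. In the linear model, $\cR_n(0)\le2(\delta+\mu)\sqrt{d/(\mu n)}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:tv}. In the parity model, each observation contradicts a given $\theta'\ne\theta$ through a precise measurement with probability $\mu/2$. The probability that some $\theta'\ne\theta$ survives is at most $2^de^{-\mu n/2}\le1/4$.

In the linear model, multiply the sum of the precise signs with index $j$ by $d/(\mu n)$. This is an unbiased estimate of $\theta_j$ with variance at most $d/(\mu n)$. After truncation to $[-1,1]$, the expected total variation error is at most $\frac12(\delta+\mu)\sqrt{d/(\mu n)}$ by \eqref{eq:tv}. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:hard}
The following hold in both models, even for estimators that may output any distribution.
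\begin{enumerate}
\item[(a)] If $d=1$, $\delta=0$ and $\epsilon\ge\mu$, then $\cR_N(\epsilon)\ge\mu/4$.
\item[(b)] If $N(\delta^2+\mu\,\II\{\epsilon<\mu\})\le d/200$, then $\cR_N(\epsilon)\ge\delta/20$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\epsilon\ge\mu$, contaminate with proportion $\mu/(1+\mu)\le\epsilon$, taking for $Q$ the law of a precise observation with its sign reversed. The original and the reversed precise observations then have equal weight. So the sign of a precise observation is uniform given its index, whatever $\theta$ is. If $\epsilon<\mu$, use no contamination. Let $\tilde P_\theta$ be the resulting law.

In case (a), we have $\tilde P_1=\tilde P_{-1}$ and $\TV(P_1,P_{-1})\ge\mu/2$, which proves the claim.

For (b), assume $\delta>0$ and let $\theta$ be uniform on $\{-1,1\}^d$. Let $\tilde P$ have the same law of type and index as $\tilde P_\theta$, with an independent uniform sign. The Kullback--Leibler divergence of a sign with mean $y$ from a uniform sign is at most $y^2$. Hence the mutual information between $\theta$ and the sample $X$ satisfies
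\[
I(\theta;X)\le N\max_\theta{\sf KL}(\tilde P_\theta\,\|\,\tilde P)\le N(\delta^2+\mu\,\II\{\epsilon<\mu\})\le d/200.
\]
Given an estimate $\hat P$, let $\tilde\theta\in\{-1,1\}^d$ minimize $\TV(P_{\tilde\theta},\hat P)$, and put $\pi_j=\PP\{\tilde\theta_j\ne\theta_j\}$. Independence of the coordinates and the inequalities of Fano and Pinsker give
\[
I(\theta;X)\ge\sum_jI(\theta_j;X)\ge2\sum_j(\tfrac12-\pi_j)^2.
\]
Thus $d^{-1}\sum_j\pi_j\ge0.45$.

Suppose that $\TV(\hat P,P_\theta)\le\delta/20$ with probability at least $3/4$. On this event $\TV(\tilde\theta,\theta)\le\delta/10$, so by \eqref{eq:tv} at most $d/5$ coordinates of $\tilde\theta$ are wrong. Then $d^{-1}\sum_j\pi_j\le\frac34\cdot\frac15+\frac14=0.4$, a contradiction.
\end{proof}

We combine models by placing them on disjoint sample spaces and taking the union. One clean observation identifies the component, so clean upper bounds that hold for all components hold for the union. The lower bounds of Lemma \ref{lem:hard} for any one component also hold for the union.

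\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take the union of two parity models with $\mu=\epsilon$. The first has $d=1$ and $\delta=0$. The second has $d=\floor{\epsilon n/5}\ge\epsilon n/10$ and $\delta=\sqrt{d/(200N)}$. Apply Lemmas \ref{lem:clean} and \ref{lem:hard}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
For (i), fix $n\le N$. If $n<144$, then $r(n)\ge1/144$ and the bound is trivial. Otherwise apply \eqref{eq:new} with $n'=\floor{n/144}$. We have $\floor{10\epsilon n'}\le\floor{\epsilon n}$, and $r(n')\le K^9r(n)$ because $n\le2^9n'$. Minimizing over $n$ proves (i).

For (ii) and (iii), call $(M,d,\delta)$ \emph{allowed} if $M$ and $d$ are positive integers with $d\le Mr(M)$ and $\delta\in[0,r(M)]$ is rational. Associate with it the models with parameters $d$, $\delta$ and $\mu=d/(2M)$. Then $\delta+\mu\le\frac32r(M)$.

By Lemma \ref{lem:clean}, the parity model has zero clean risk for $n\ge10M$. For $n<10M$ we have $r(M)\le K^4r(16M)\le K^4r(n)$. So its clean risk is at most $\frac32K^4r(n)$ for every $n$. Under the hypothesis of (iii), the clean risk of the linear model is at most $\frac32r(n)$ for $n\le M$, and at most $3r(M)\sqrt{2M/n}\le5r(n)$ for $n\ge M$.

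It suffices to find, for each $N$ and $\epsilon$, an allowed triple whose models have $\cR_N(\epsilon)\gtrsim\Psi_r(N,\epsilon)$. Its linear model then proves (iii). The union of all allowed parity models proves (ii), with the upper bound supplied by (i). We use three choices.

\emph{The bound $\epsilon$.} For $\epsilon>0$, take $M=\lceil1/\epsilon\rceil$, $d=1$ and $\delta=0$. This is allowed because $Mr(M)\ge1$. Since $\epsilon/4\le\mu\le\epsilon$, Lemma \ref{lem:hard}(a) gives $\cR_N(\epsilon)\ge\epsilon/16$.

\emph{The bound $r(N)$.} Take $M=200N$, $d=\floor{Mr(M)}\ge Mr(M)/2$, and a rational $\delta\in[r(M)/4,r(M)/2]$. Then $N\mu=d/400$ and $N\delta^2\le Mr(M)/800\le d/400$. Lemma \ref{lem:hard}(b) gives $\cR_N(\epsilon)\ge r(M)/80\ge r(N)/(80K^8)$.

\emph{The bound $\psi=\Psi_r(N,\epsilon)-\epsilon$.} If $\sqrt{\floor{\epsilon N}/N}<\psi/2$, then $r(N)\ge\psi/2$ and the second choice suffices. Otherwise let $M\le N$ be the smallest integer with $\sqrt{\floor{\epsilon M}/N}\ge\psi/2$. Since $\psi>0$ and $\epsilon\le1/2$, we have $M\ge2$. The definition of $\psi$, used at $n=M-1$, gives $r(M-1)\ge\psi/2$. Hence
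\[
r(M)\ge r(2M-2)\ge\psi/(2K).
\]
If $\epsilon>r(M)$, the first choice suffices. If $\epsilon\le r(M)$, take $d=\floor{\epsilon M}\ge N\psi^2/4$ and a rational $\delta\in[\psi/(60K),\psi/(30K)]$. This triple is allowed, $\mu\le\epsilon$, and $N\delta^2\le d/225$. Lemma \ref{lem:hard}(b) gives $\cR_N(\epsilon)\ge\psi/(1200K)$.

The best of these choices has risk $\gtrsim\epsilon\vee\psi\ge\Psi_r(N,\epsilon)/2$.
\end{proof}

\subsection{Proofs in Section \ref{sec:app}}

Corollaries \ref{cor:poly} and \ref{cor:sample} follow by substitution, as indicated before their statements.

\begin{proof}[Proof of Lemma \ref{lem:convex}]
We may assume $\cR_n(0)>0$. Let $0<a<\cR_n(0)$ and $b>\cR_N(0)$. We average independent copies of a prior that is hard for $n$ observations. The errors do not cancel too much, because $L_1$ has cotype two.

\emph{A hard prior.} Let $F$ be a finite $\gamma$-net, where $\gamma=(a/2)\wedge(1/(20n))$. Every estimator $T$ with values in $F$ satisfies
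\[
\max_{\theta\in F}P_\theta^{\otimes n}\{\TV(T,\theta)>a/2\}\ge1/5.
\]
Otherwise, on all of $\Theta$ its error would exceed $a$ with probability at most $1/5+n\gamma\le1/4$, contradicting $a<\cR_n(0)$. The vectors of these error probabilities form a convex subset of $\mathbb R^F$. By the separating hyperplane theorem, there is a prior on $F$ under which every such $T$ has error probability at least $1/5$. Draw $U$ from this prior, $X$ from $P_U^{\otimes n}$, and $U'$ from the posterior, independently of $U$ given $X$. Since $U'$ is a randomized estimator,
\begin{equation}\label{eq:posterior}
\PP\{\|p_U-p_{U'}\|_1>a\}\ge1/5.
\end{equation}

\emph{Averaging.} By \eqref{eq:majority}, some estimator $\hat P$ based on $N'=60N$ clean observations has error at most $3b$ with probability at least $0.999$. Put $q=\lceil2N'/n\rceil\le121N/n$, and take independent copies $(U_j,X_j,U_j')$, $j\in[q]$. Independently, draw $N'$ uniform labels from $[q]$. Let $G$ be the set of labels that occur at most $n$ times. Markov's inequality gives $\PP\{j\in G\}\ge1/2$.

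Form a sample as follows. At the occurrences of a label $j\in G$, use successive entries of $X_j$. At the occurrences of a label $j\notin G$, use fresh draws from $P_{U_j}$. Given $U_1,\dots,U_q$, this is an independent sample of size $N'$ from $\bar P=q^{-1}\sum_jP_{U_j}$, which belongs to the model. Let $\bar P'$ be the same average with $U_j$ replaced by $U_j'$ for each $j\in G$.

Condition on the labels, on $(X_j)_{j\in G}$, on $(U_j)_{j\notin G}$, and on the fresh draws. The sample is then fixed. The variables $U_j,U_j'$, $j\in G$, are all independent, and $U_j$ has the same law as $U_j'$. Exchanging $U_j$ and $U_j'$ for any collection of $j\in G$ therefore leaves the joint law unchanged. This has two consequences. First, $(\hat P,\bar P)$ and $(\hat P,\bar P')$ have the same law, so
\begin{equation}\label{eq:close}
\PP\{\TV(\bar P,\bar P')>6b\}\le0.002.
\end{equation}
Second, $\TV(\bar P,\bar P')$ has the same law as $W/(2q)$, where
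\[
W=\Big\|\sum_{j\in G}\sigma_j\Delta_j\Big\|_1,\qquad\Delta_j=p_{U_j}-p_{U_j'},
\]
and the $\sigma_j$ are independent uniform signs.

\emph{A lower bound on $W$.} Put $V=\int(\sum_{j\in G}\Delta_j^2)^{1/2}$. The inequalities of Khintchine and Minkowski give
\[
\EE_\sigma W\ge V/\sqrt3,\qquad\EE_\sigma W^2\le V^2,\qquad V\ge\Big(\sum_{j\in G}\|\Delta_j\|_1^2\Big)^{1/2}.
\]
By the Paley--Zygmund inequality, $\PP_\sigma\{W\ge V/(2\sqrt3)\}\ge1/12$. Let $Z$ be the number of $j\in G$ with $\|\Delta_j\|_1>a$. By \eqref{eq:posterior} and the independence of the labels, $\EE Z\ge q/10$. As $Z\le q$, it follows that $\PP\{Z\ge q/20\}\ge1/20$. Thus, with probability at least $1/240$,
\[
\frac W{2q}\ge\frac{a\sqrt{q/20}}{4\sqrt3\,q}\ge\frac a{31\sqrt q}.
\]
Since $1/240>0.002$, comparison with \eqref{eq:close} gives $a\le186\,b\sqrt q\le2046\,b\sqrt{N/n}$. Let $a\uparrow\cR_n(0)$ and $b\downarrow\cR_N(0)$.
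\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Write $x=\cR_N(0)$. For $P_0,P_1$ in the model, the $N$-fold products of $P_0$ and $P_0+(P_1-P_0)/(4N)$ are within $1/4$ in total variation. The two-point argument gives $x\ge\TV(P_0,P_1)/(8N)$. So the model has diameter at most $8Nx$, which proves the upper bound if $N<144$ or $x=0$. The bound is also trivial if $\epsilon=0$ or $\epsilon\ge1/10$.

In the remaining cases, put $y=1\wedge(x/\sqrt\epsilon)$ and $n=1\vee\floor{Ny/144}$. Then $n\ge Ny/288$, and Lemma \ref{lem:convex} gives
\[
\cR_n(0)\lesssim x/\sqrt y\le x+\epsilon^{1/4}x^{1/2}.
\]
If $n=1$, then $\floor{10\epsilon n}=0$. If $n>1$, then $\epsilon n/N\le\epsilon y\le x\sqrt\epsilon$. In both cases \eqref{eq:new} gives the upper bound.

For the converse, apply Theorem \ref{thm:rule}(iii) to $r(n)=1\wedge x\sqrt{N/n}$. This is a regular rate with $K=\sqrt2$, and $\sqrt n\,r(n)$ is nondecreasing. For $n\le N$ we have $r(n)\ge x\ge N^{-1/2}$, so
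\[
r(n)+\sqrt{\floor{\epsilon n}/N}\gtrsim r(n)+\sqrt{\epsilon n/N}\ge x\vee\epsilon^{1/4}x^{1/2}.
\]
The last step is the inequality of arithmetic and geometric means when $r(n)<1$, and is trivial when $r(n)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $\cL$ be the net. Group its points by their distance from a given $\theta$. Since $1\le D\le N\alpha^2$,
\[
|\cL|_\lambda\le\sum_{j\ge1}(ej)^De^{-D\lambda^2(j-1)^2}\le\Big(\sum_{j\ge1}ej\,e^{-\lambda^2(j-1)^2}\Big)^D\le(C/\lambda^2)^D.
\]
The net is thus a $(0,\alpha,k)$-cover with $k\lesssim N\alpha^2\log(1/\lambda)$. Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Proofs in Section \ref{sec:disc}}

We use the tests of Le Cam and Birg\'e \cite{lecam73,birge84}, as stated in \cite[Section 2]{cgr16}. If $H(P_0,P_1)>2\tau$, there is a test based on $m$ observations between the Hellinger balls of radius $\tau$ around $P_0$ and $P_1$ whose error probabilities are at most $2\exp(-\frac m2(H(P_0,P_1)-2\tau)^2)$.

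\begin{proof}[Proof of Theorem \ref{thm:hellinger}]
Let $\alpha>\cR_n^H(0)$. If $\epsilon n<1/10$, use \eqref{eq:majority} as in the proof of Corollary \ref{cor:transfer}. Otherwise put $t=3$ and $u=3\vee\epsilon n\le30\epsilon n$. Apply Lemma \ref{lem:list} to a clean estimator of accuracy $\alpha$, rounded to a countable dense set. This gives at most $e^{7u}$ candidates. With probability at least $1-e^{-3}$, one of them, $\theta^*$, has $H(P_{\theta^*},P_\theta)\le\alpha$. The law \eqref{eq:huber} is then within $\tau=\alpha+\sqrt{2\epsilon}$ of $P_{\theta^*}$.

On the second half of the sample, test every pair of candidates at Hellinger distance greater than $\xi=2\tau+\sqrt{32u/N}$. Output any candidate that wins all of its tests, if there is one. The candidate $\theta^*$ loses some test with probability at most $2e^{7u-8u}\le2e^{-3}$. If it loses none, the output is within $\xi$ of it. Hence the error is at most $\xi+\alpha\lesssim\alpha+\sqrt\epsilon$ with probability at least $1-3e^{-3}>3/4$.
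\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
A parameter consists of a prime $q\ge11$ and a polynomial $g$ over $\mathbb F_q$ of degree at most $D_q=\floor{q/10}$, whose coefficient $b$ of degree $D_q$ lies in $\{0,1\}$. With probability $1-\epsilon$ we observe $(q,U,g(U))$, with $U$ uniform on $\mathbb F_q$. With probability $\epsilon$ we observe the symbol $b$. Let $L(\theta,\theta')=|b-b'|$.

If $n\ge2/\epsilon$, the symbol is seen with probability at least $1-e^{-2}$, so $\cR_n^L(0)=0$. Two distinct polynomials agree in at most $q/10$ points. So parameters with different $b$ are at total variation distance at least $0.9$, and $\omega(\epsilon)=0$.

Given $N$, choose $q$ with $D_q\ge N$, and draw $b$ and the remaining $D_q$ coefficients independently and uniformly. Contaminate with proportion $\epsilon/(1+\epsilon)$ by the symbol $1-b$. The two symbols then have equal probability. Moreover, the values of $g$ at any $N$ or fewer distinct points are independent and uniform, whatever $b$ is. The sample is therefore independent of $b$, and every estimator has loss one with probability $1/2$.
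\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bbkl} S. Ben-David, A. Bie, G. Kamath and T. Lechner. Distribution learnability and robustness. \emph{NeurIPS}, 2023. arXiv:2406.17814.

\bibitem{birge84} L. Birg\'e. Sur un th\'eor\`eme de minimax et son application aux tests. \emph{Probab. Math. Statist.}, 3:259--282, 1984.

\bibitem{birge06} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42:273--325, 2006.

\bibitem{bkm19} O. Bousquet, D. Kane and S. Moran. The optimal approximation factor in density estimation. \emph{COLT}, 2019.

\bibitem{chlln} C. Canonne, S. Hopkins, J. Li, A. Liu and S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. \emph{FOCS}, 2023.

\bibitem{cgr16} M. Chen, C. Gao and Z. Ren. A general decision theory for Huber's $\epsilon$-contamination model. \emph{Electron. J. Statist.}, 10:3752--3774, 2016. arXiv:1511.04144.

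\bibitem{cgr18} M. Chen, C. Gao and Z. Ren. Robust covariance and scatter matrix estimation under Huber's contamination model. \emph{Ann. Statist.}, 46:1932--1960, 2018.

\bibitem{dl01} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

\bibitem{ransac} M. Fischler and R. Bolles. Random sample consensus. \emph{Comm. ACM}, 24:381--395, 1981.

\bibitem{hklm} M. Hopkins, D. Kane, S. Lovett and G. Mahajan. Realizable learning is all you need. \emph{TheoretiCS}, 3, 2024.

\bibitem{huber64} P. J. Huber. Robust estimation of a location parameter. \emph{Ann. Math. Statist.}, 35:73--101, 1964.

\bibitem{huber65} P. J. Huber. A robust version of the probability ratio test. \emph{Ann. Math. Statist.}, 36:1753--1758, 1965.

\bibitem{jg26} J. Jung and C. Gao. Sharp inequalities between total variation and Hellinger distances for Gaussian mixtures. arXiv:2602.03202, 2026.

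\bibitem{kb80} R. Kaas and J. M. Buhrman. Mean, median and mode in binomial distributions. \emph{Statist. Neerlandica}, 34:13--18, 1980.

\bibitem{kst26} S. Kale, A. Shaeiri and K. Talwar. Statistically optimal and near linear time hypothesis selection. arXiv:2611.30003, 2026.

\bibitem{lecam73} L. Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1:38--53, 1973.

\bibitem{lbk} T. Lechner, A. Bie and G. Kamath. On the learnability of distribution classes with adaptive adversaries. \emph{ICML}, 2025. arXiv:2509.05137.

\bibitem{lepski} O. V. Lepskii. On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35:454--466, 1990.

\bibitem{ny83} A. Nemirovsky and D. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{pn26} T. Peng and M. Neykov. Minimax rates for robust Gaussian mean estimation near the breakdown point under constraints. arXiv:2610.36283, 2026.

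\bibitem{pn24} A. Prasadan and M. Neykov. Information theoretic limits of robust sub-Gaussian mean estimation under star-shaped constraints. arXiv:2412.03832, 2024.

\bibitem{vpj26} S. Vallinayagam, A. Pensia and V. Jog. On the sample complexity of robust binary hypothesis testing. arXiv:2605.24741, 2026.

\bibitem{yatracos} Y. G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13:768--774, 1985.

\end{thebibliography}

\end{document}
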